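\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{nolistsep}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\deq}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\let\phi\varphi

\begin{document}

\title{Unavoidable trees of linear maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An oriented tree is unavoidable if it lies in every tournament of the same order. Mycroft and Naia proved that almost all labelled oriented trees are unavoidable, by means of a sufficient condition which requires polylogarithmic maximum degree and linearly many pendant stars of two special kinds. We show that, for an absolute constant $c>0$, an oriented tree with $n$ vertices and maximum degree $\Delta$ is unavoidable unless it can be partitioned into at most $2n^{1-c}\Delta^c$ arborescences. In particular the polylogarithmic degree bound can be replaced by a linear one, which is optimal up to the constant. We deduce that every tree of maximum degree $o(n)$ has only $2^{o(n)}$ avoidable orientations. We also show that a random labelled oriented tree is avoidable with probability $2^{-n+o(n)}$.
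\end{abstract}

\section{Introduction}\label{s:intro}

Call an oriented tree $T$ \emph{unavoidable} if each tournament with $|T|$ vertices has a spanning copy of $T$, and \emph{avoidable} if some such tournament has none. The first examples of unavoidable trees were the directed paths, due to R\'edei~\cite{Redei}. Thomason~\cite{Thomason} added all sufficiently long oriented paths, and Havet and Thomass\'e~\cite{HTpaths} showed that eight vertices are enough. There is also a line of work on unavoidable claws; see~\cite{LWW,AiLan}.

Much more is known when the tournament has vertices to spare. K\"uhn, Mycroft and Osthus~\cite{KMOexact} proved Sumner's conjecture for large $n$, that is, that $2n-2$ vertices force every oriented tree of order $n$. For trees with $k$ leaves, Benford and Montgomery~\cite{BMfew} showed that $n+O(k)$ vertices suffice, improving a bound of Dross and Havet~\cite{DH}. They also showed~\cite{BMmany} that $n+o(n)$ vertices suffice when the maximum degree is $o(n)$, extending results of~\cite{KMOapprox,MN}. Recently Liu and Gao~\cite{LG} obtained the bound $n+o(k)$ when the maximum degree is $o(k)$. Spanning copies of all bounded-degree oriented trees exist in large tournaments which are close to regular, by a theorem of Ara\'ujo, Santos and Stein~\cite{ASS}.

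Our starting point is the following theorem, which concerns spanning copies in arbitrary tournaments. An oriented tree $T$ of order $n$ is \emph{$\alpha$-nice} if it has disjoint stars $A_i$ and $B_i$, for $1\le i\le\lceil\alpha n\rceil$, each joined to the remainder of $T$ by a single edge, such that this edge leaves $A_i$ and enters $B_i$, every $A_i$ and $B_i$ contains an out-leaf of $T$, and every $B_i$ contains an in-leaf of $T$.

\begin{theorem}[Mycroft and Naia~\cite{MN}]\label{t:MN}
Fix $\alpha,C>0$. For large $n$, every $\alpha$-nice oriented tree of order $n$ with maximum degree at most $(\log n)^C$ is unavoidable.
\end{theorem}

Write $p_n$ for the probability that a uniformly random labelled oriented tree of order $n$ is avoidable. Mycroft and Naia deduced from Theorem~\ref{t:MN} that $p_n=o(1)$, as Bender and Wormald~\cite{BW} had conjectured. We are not aware of a later improvement of either result. Here we determine the exponential rate at which $p_n$ decays.

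\begin{theorem}\label{t:prob}
There exists $c>0$ such that for all sufficiently large $n$ we have
\[
2^{-n+\sqrt n/10}\le p_n\le 2^{-n+n/(\log n)^c}.
\]
\end{theorem}

The randomness of the underlying tree turns out to be almost irrelevant to the upper bound.

\begin{theorem}\label{t:count}
There exists $c>0$ such that every tree with $n\ge2$ vertices and maximum degree $\Delta$ has at most $\exp(8n^{1-c}\Delta^c)$ avoidable orientations.
\end{theorem}

So if $\Delta/n$ is below a small absolute constant then almost all of the $2^{n-1}$ orientations are unavoidable, and if $\Delta=o(n)$ then there are only $2^{o(n)}$ exceptions. Some bound on $\Delta/n$ is needed, since a large regular tournament omits almost all orientations of a spanning star. Both theorems rest on a sufficient condition involving the following parameter.

\begin{definition}
A \emph{thread} of an oriented forest $F$ is a directed path, with at least one edge, from a source of $F$ to a sink of $F$. A set of threads is \emph{independent} if no two of them share an edge or an endvertex. We write $\lambda(F)$ for the largest size of an independent set of threads.
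\end{definition}

\begin{theorem}\label{t:main}
There exists $c>0$ such that every oriented tree $T$ on $n\ge2$ vertices with
\[
\lambda(T)\ge n^{1-c}\Delta(T)^c
\]
is unavoidable.
\end{theorem}

An \emph{arborescence} is an oriented tree whose edges all point away from a root, or all point towards it. Up to a factor of two, $\lambda(T)$ is the least number of arborescences into which $V(T)$ can be partitioned (Lemma~\ref{l:arb}). Thus every avoidable tree splits into at most $2n^{1-c}\Delta(T)^c$ arborescences. Since each star $B_i$ of a nice tree contains a thread, we also obtain the following.

\begin{corollary}\label{c:nice}
There exists $C$ such that, for every $\alpha>0$, every $\alpha$-nice oriented tree of order $n$ with maximum degree at most $\alpha^Cn$ is unavoidable.
\end{corollary}

For fixed $\alpha<1/10$ this is optimal up to the constant multiplying $n$, as there are avoidable $\alpha$-nice trees of maximum degree $3\lceil\alpha n\rceil+3$ (see Section~\ref{s:conclusion}). Theorem~\ref{t:main} also weakens the other hypothesis of Theorem~\ref{t:MN}. No pendant stars are required, and for polylogarithmic maximum degree $n^{1-c/2}$ independent threads are enough when $n$ is large.

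\subsection{Proof outline for Theorem~\ref{t:main}}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. We avoid the regularity lemma, so that all constants depend polynomially on one another.

\medskip\noindent\textbf{Absorbers.}
Mycroft and Naia cover an awkward vertex of the tournament by one of two sibling leaves of opposite orientations. We show that the two ends of a thread can serve the same purpose, so a forest with many threads can cover any small set $X$ using only the vertices of $X$ and of an arbitrary larger set $K$. We have no control over which vertices of $K$ are left over. However, $K$ can be chosen so that sinks or sources elsewhere in the tree can take up whatever is left. For a subtree $F$ with many threads this gives a set of $|F|-k$ vertices which spans a copy of $F$ together with \emph{any} $k$ further vertices.

\medskip\noindent\textbf{Embedding the rest.}
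It remains to embed the rest of $T$, attached to the absorber, with at most $k$ vertices to spare. We cut $T$ into a central subtree with few leaves and small pendant branches. Branches which hang in large quantities from a few vertices are embedded in a set reserved in advance, which they can almost fill wherever their parents lie. If they contain many threads, then the absorbers go into this set too. Otherwise many threads lie along a long path. In that case we split the tournament into a transitive sequence of well-connected parts, and place a single absorber at a suitable point of this sequence.

\subsection{Structure of this paper}

Section~\ref{s:notation} collects notation and tools. We construct absorbers in Section~\ref{s:absorb} and prove almost-spanning results in Section~\ref{s:reserve}. Section~\ref{s:spanning} treats the two cases just described. The theorems above are deduced in Section~\ref{s:proofs}, and Section~\ref{s:conclusion} discusses what remains open.

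\section{Notation and auxiliary results}\label{s:notation}

We write $N^+(v)$ and $N^-(v)$ for the out- and inneighbourhood of $v$, and $\deg^\pm(v,X)\deq|N^\pm(v)\cap X|$. The \emph{semidegree} of $v$ is the smaller of its outdegree and indegree. A \emph{source} has no inneighbour and a \emph{sink} has no outneighbour. The number of edges directed from $X$ to $Y$ is $e(X\to Y)$, and $|F|$ is the order of $F$. We often identify a set of vertices of a tournament with the subtournament it induces. The words `by symmetry' refer to reversing every edge of every graph involved. Logarithms are natural.

An ordering of the vertices of an oriented forest is \emph{topological} if all edges point forwards. If each component has a root, then an ordering is \emph{ancestral} if parents precede their children, and the \emph{top} of a thread is its vertex nearest to the root. A vertex counts as its own descendant. Note that a thread of $F$ which lies in a subforest $F'$ is also a thread of $F'$.

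\emph{All hierarchies of constants are polynomial.} For $x,y\in(0,1/2]$, a statement made under the assumption $x\ll y$ holds whenever $x\le y^C$, where $C$ is a sufficiently large absolute constant. Longer chains are read from right to left. In particular, new constants may be inserted into a chain, and every constant in a chain may be taken to be a fixed power of the rightmost one.

\subsection{Structural results for tournaments}

\begin{theorem}[El Sahili~\cite{ElSahili}; Thomason~\cite{Thomason}]\label{t:basic}
Every tournament on at least $3m$ vertices contains every oriented forest of order $m$. Every tournament on at least $m+1$ vertices contains every oriented path of order $m$.
\end{theorem}

We use the first statement throughout without further comment. Applied to one component at a time, it shows that a forest $F$ whose components have order at most $g$ lies in every tournament on at least $|F|+3g$ vertices.

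\begin{lemma}\label{l:deg}
The $j$th smallest outdegree of a tournament is at least $(j-1)/2$. Hence, for $d>0$, fewer than $2d+1$ vertices have outdegree below $d$, and fewer than $4d+2$ have semidegree below $d$.
\end{lemma}

\begin{proof}
The $j$ vertices of smallest outdegree span $\binom j2$ edges. The same holds for indegrees.
\end{proof}

In the \emph{marking game} on a tournament we begin by marking one vertex of our choice. Each subsequent \emph{request} names a marked vertex $v$ and a sign $\sigma$, and we must answer it by marking an unmarked vertex of $N^\sigma(v)$. The next lemma is an online form of the median order argument of Havet and Thomass\'e~\cite{HTmedian}.

\begin{lemma}\label{l:game}
In a tournament on at least $13m$ vertices we can answer all requests until $m$ vertices have been marked.
\end{lemma}

\begin{proof}
Order the vertices as $v_1,v_2,\dots$ so as to maximise the number of forward edges. For $i<j$, the vertex $v_i$ dominates at least half of $v_{i+1},\dots,v_j$, since otherwise we could move it to just after $v_j$. Similarly $v_j$ is dominated by at least half of $v_i,\dots,v_{j-1}$. Mark $v_{6m+1}$ first. Answer a request at $v$ with the first unmarked outneighbour after $v$, or the last unmarked inneighbour before $v$, as appropriate. At least half of the interval from $v$ to the answer is then marked.

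The union of these intervals is an interval containing all marked vertices. A minimal subfamily with the same union covers no point more than twice, so the union has at most $4m$ vertices. Hence every marked vertex has at least $2m$ vertices on each side. It therefore has at least $m$ later outneighbours and $m$ earlier inneighbours, so an answer always exists.
\end{proof}

Given $\nu$ and $n$, a \emph{cut} of a tournament is a partition $(U,Z,W)$ of its vertices with $|U|,|W|\ge\nu n$, $|Z|\le\nu^2n$ and $e(W\to U)=0$. A tournament with no cut is \emph{well-connected}. Decompositions of the following kind were used in~\cite{KMOapprox,BMmany}.

\begin{lemma}\label{l:decomp}
The vertex set of a tournament of order at most $2n$ has a partition $Z,V_1,\dots,V_r$ such that $|Z|\le2\nu n$, each $V_i$ is well-connected, and $e(V_j\to V_i)=0$ whenever $i<j$.
\end{lemma}

\begin{proof}
Start with a single part. While some part has a cut $(U,Z',W)$, replace it by $U,W$ and add $Z'$ to $Z$. All parts created have at least $\nu n$ vertices, so there are at most $2/\nu$ steps.
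\end{proof}

\subsection{Splitting trees}\label{s:split}

\begin{lemma}\label{l:sep}
Let $F$ be a forest, let $g\ge1$, and let $B\subseteq V(F)$ contain a root of each component. Then there is a set $S\supseteq B$ with $|S|\le2|B|+2|F|/g$ such that each component of $F-S$ has at most $g$ vertices and sends one or two edges to $S$.
\end{lemma}

\begin{proof}
Repeatedly choose a deepest vertex with more than $g$ remaining descendants, and delete these descendants. At most $|F|/g$ vertices are chosen. Add $B$ to the chosen vertices and close under taking lowest common ancestors, which at most doubles the size, to obtain $S$. Each component of $F-S$ sends one edge upwards to $S$, and by closure at most one downwards.
\end{proof}

We call a component of $F-S$ a \emph{twig} if it sends one edge to $S$, and a \emph{bridge} if it sends two. A bridge is determined by its lower neighbour in $S$, so there are at most $|S|$ bridges. A twig attached to $t\in S$ is an \emph{out-twig} at $t$ if the attaching edge points away from $t$, and an \emph{in-twig} otherwise. A \emph{terminal} is a vertex of $F-S$ with a neighbour in $S$.

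We need one more way to split a tree. Given $\delta$ and a rooted oriented tree $T$ of order at most $n$, the \emph{trunk} $H$ is the subtree formed by the root and all vertices with more than $\delta n$ descendants. The components of $T-H$ are the \emph{branches}. They have order at most $\delta n$, and we define out-branches and in-branches as for twigs. For $h\in V(H)$, let $T_h$ consist of $h$ and the branches attached to it.

At most $1/\delta$ vertices of $H$ have no child in $H$, and so at most $1/\delta$ have two or more. Deleting the edges from the latter to their children splits $H$ into at most $2/\delta$ paths, called \emph{segments}. For a subpath $P$ of a segment, $T_P$ is the subtree induced by the trees $T_h$ with $h\in V(P)$. If $P$ avoids the ends of the segment, then exactly two edges join $T_P$ to the rest of $T$, one at each end of $P$.

\subsection{Useful estimates and bounds}

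If $X$ is a sum of $N$ independent indicator variables, then $\mathbb P(|X-\mathbb EX|\ge t)\le2\ee^{-2t^2/N}$ and $\mathbb P(X\le\mathbb EX/2)\le\ee^{-\mathbb EX/8}$; see~\cite[Chapter~2]{JLR}. We call these the Chernoff bounds. We also use the graph lemma behind the Balog--Szemer\'edi--Gowers theorem.

\begin{lemma}[{see \cite[Corollary~6.20]{TV}}]\label{l:BSG}
There is an absolute constant $\rho\in(0,1/10)$ with the following property. If a bipartite graph with classes $P$ and $W$ has at least $|P||W|/100$ edges, then there are $P'\subseteq P$ and $W'\subseteq W$ with $|P'|\ge\rho|P|$ and $|W'|\ge\rho|W|$ such that each vertex of $P'$ is joined to each vertex of $W'$ by at least $\rho|P||W|$ walks of length three.
\end{lemma}

\section{Covering and absorbing}\label{s:absorb}

The goal of this section is Lemma~\ref{l:absorber}, which provides our absorbers.

\subsection{Covering a prescribed set}

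We first show that a forest with many threads can be made to cover any small set of vertices, provided that it has plenty of room elsewhere.

\begin{lemma}\label{l:cover}
Suppose that $\beta\ll\alpha$ and $m\in\mathbb N$. Let $F$ be an oriented forest with $|F|\le m$, $\lambda(F)\ge\alpha m$ and $\Delta(F)\le\beta m$, and let $B$ be a set of at most $\beta m$ vertices meeting every component of $F$. Let $K$ and $X$ be disjoint sets of vertices of a tournament with $|K|\ge26m$ and $|X|\le\beta m$. Then there is an embedding of $F$ in $K\cup X$ which covers $X$ and maps $B$ into $K$.
\end{lemma}

\begin{proof}
Root each component in $B$, and apply Lemma~\ref{l:sep} with $g\deq\lceil100/\alpha\rceil$ to obtain $S$ with $|S|\le\alpha m/40$. From an independent set of $\lambda(F)$ threads, discard those which
\begin{enumerate}[label=(\roman*)]
\item have an end in $S$ or at a terminal of a bridge, or
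\item use the edge from a vertex of $S$ to its parent, or the upper edge of a bridge.
\end{enumerate}
At most $5|S|$ threads are discarded. A remaining thread which meets $S$ does so only in its top $t$, and passes from an in-twig at $t$ to an out-twig at $t$. Every other remaining thread lies in a bridge, an out-twig or an in-twig. One of these four kinds accounts for at least $\alpha m/5$ threads, and by symmetry we may assume that it is one of the first three.

We build an embedding $\phi$ in ancestral order while playing the marking game in $K$. By Lemma~\ref{l:game} we may mark $2m$ vertices. Unless we say otherwise, a vertex is embedded at the answer to a single request, made at the image of its parent with the appropriate sign. For roots we make arbitrary requests. The vertices of $X$ are mostly covered by the following observation.
\begin{quote}
$(*)$ If $Q$ is an oriented tree of order at most $g$ with a source $a$ and a sink $z$, and $L$ is a set of $6g$ vertices not containing $x$, then $Q$ embeds in $L\cup\{x\}$ with $a$ or $z$ mapped to $x$.
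\end{quote}
Indeed, $L$ contains either $3g$ outneighbours of $x$, among which we embed $Q-a$, or $3g$ inneighbours of $x$, among which we embed $Q-z$.

\medskip\emph{Case 1: many threads meet $S$.}
Assign a different such thread to each $x\in X$. The threads are edge-disjoint, so they use different twigs. Once the top $t$ of the thread assigned to $x$ is embedded, let $\sigma$ be the sign with $x\in N^\sigma(\phi(t))$. Request $6g$ vertices of $N^\sigma(\phi(t))$, and apply $(*)$ to the thread's out-twig if $\sigma=+$ and to its in-twig otherwise.

\medskip\emph{Case 2: many threads lie in bridges.}
At least $\alpha m/5g\ge|X|$ bridges contain a source and a sink which are not terminals. Assign a different such bridge to each $x\in X$. On reaching it, request $6g$ appropriate neighbours of the image of its upper neighbour, and apply $(*)$. The terminals go to marked vertices, so the embedding can continue.

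\medskip\emph{Case 3: many threads lie in out-twigs.}
Call an out-twig \emph{useful} if it contains a source of $F$, and note that this source is not its terminal. Let $w_t$ be the number of useful twigs at $t\in S$, so $\sum_tw_t\ge\alpha m/5g$ and $w_t\le\beta m$. List $S$ in decreasing order of $w_t$ and pair up consecutive vertices. The sum of $\min\{w_t,w_{t'}\}$ over the pairs is at least $(\alpha m/5g-\beta m)/2\ge|X|$. We may therefore share out $X$ so that each pair $\{t,t'\}$ receives at most $\min\{w_t,w_{t'}\}$ vertices.

Consider a pair which receives a nonempty set $X'$, where $t$ is embedded before $t'$. Put $q\deq40g|X'|$. On reaching $t$, request a list $L$ of $q$ possible images. For $x\in X'$ and $y\in L$ define
\[
f(x,y)\deq\begin{cases}0&\text{if }y\to x,\\ \bigl(1+|N^+(x)\cap N^+(y)\cap L|\bigr)^{-1/2}&\text{if }x\to y.\end{cases}
\]
Lemma~\ref{l:deg}, applied to $N^+(x)\cap L$, gives $\sum_{y\in L}f(x,y)\le\sum_{j\le q}\sqrt{2/j}\le\sqrt{8q}$. So we can embed $t$ at some $y\in L$ with $\sum_xf(x,y)\le|X'|\sqrt{8/q}$. On reaching $t'$, define $L'$ and $f'$ in the same way. Averaging again, we can embed $t'$ at some $y'\in L'$ with
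\begin{equation}\label{e:pair}
\sum_{x\in X'}f(x,y)f'(x,y')\le\frac{8|X'|}{q}=\frac1{5g}.
\end{equation}

The useful twigs at $t$ and $t'$ are embedded last, and each $x\in X'$ is covered by a different one. If $y\to x$ or $y'\to x$, we use $(*)$ as in Case~1. For each other $x\in X'$, let $d(x)$ be the larger of $|N^+(x)\cap N^+(y)\cap L|$ and $|N^+(x)\cap N^+(y')\cap L'|$. List these vertices as $x_1,x_2,\dots$ in increasing order of $d$. By~\eqref{e:pair} we have $i/(1+d(x_i))\le1/5g$, and so $d(x_i)\ge g(i-1)+3g$. Hence, when we come to $x_i$, one of the two common outneighbourhoods still has $3g$ unused vertices. Take an unused useful twig at the corresponding vertex $t$ or $t'$, map its source to $x_i$, and embed the rest of it among these vertices.

\medskip
In each case at most $1+m+86g|X|\le2m$ vertices are marked, and $S$ is mapped into $K$.
\end{proof}

\subsection{Constructing an absorber}

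\begin{definition}
Let $F$ be an oriented tree and $B\subseteq V(F)$. A \emph{$k$-absorber} for $(F,B)$ is a tournament $A$ on $|F|-k$ vertices together with a map $\psi\colon B\to V(A)$ such that the following holds. In every tournament obtained by adding $k$ vertices to $A$, the map $\psi$ extends to an embedding of $F$ which sends all neighbours of vertices of $B$ into $A$.
\end{definition}

\begin{lemma}\label{l:absorber}
Suppose that $\beta\ll\alpha$. Let $F$ be an oriented tree on $f$ vertices with $\lambda(F)\ge\alpha f$ and $\Delta(F)\le\beta f$, and let $B$ consist of one or two vertices of $F$. Then every tournament on at least $f/\beta$ vertices contains a $\lceil\beta f\rceil$-absorber for $(F,B)$.
\end{lemma}

Roughly speaking, we cut $F$ into units and give each unit a region of the tournament in which it may be embedded freely. One unit will cover the new vertices by Lemma~\ref{l:cover}, and sinks of other units will cover the vertices which it leaves unused.

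\begin{proof}
Introduce $\kappa$ with $\beta\ll\kappa\ll\alpha$, take $\rho$ from Lemma~\ref{l:BSG}, and put
\[
k\deq\lceil\beta f\rceil,\qquad m\deq\lceil\kappa f\rceil,\qquad C_0\deq\lceil100/\rho\rceil,\qquad M\deq C_0m.
\]
Since $\beta f\ge1$, we have $k\le2\beta f$ and $m\le2\kappa f$.

\medskip\emph{Step 1: Units.}
Root $F$ in $B$ and apply Lemma~\ref{l:sep} with $g=m$ to obtain $S$ with $|S|\le3/\kappa$. Each bridge forms a \emph{unit}. For each $t\in S$, group the out-twigs at $t$ into units of order at most $m$, all but at most one of order more than $m/2$, and do likewise with the in-twigs. There are at most $3|S|+2/\kappa\le11/\kappa$ units, and each has at most $2\beta f$ terminals.

Fix an independent set of $\lambda(F)$ threads. At most $|S|\beta f\le\alpha f/2$ of them meet $S$. Call a unit \emph{rich} if it contains at least $\alpha m/100$ of the threads. The other units contain at most $\alpha f/4$ threads in total, and no unit contains more than $m/2\le\kappa f$. So there are at least $\alpha/4\kappa$ rich units.

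Call a source or sink of $F$ \emph{spare} if it lies in a unit, is not a terminal, and has degree at most two. A rich unit contains at least $\alpha m/100$ sinks of $F$. Either half of these have degree at most two in the unit, or the unit has at least $\alpha m/200$ leaves. In both cases it has at least $\alpha m/200-2\beta f\ge\alpha m/250$ spare vertices. Put $N\deq\lfloor\alpha/16\kappa\rfloor$. By symmetry we may assume that $2N$ rich units each have at least $\alpha m/500$ spare sinks. Split these units into two groups of size $N$.

\medskip\emph{Step 2: Regions.}
We use the marking game to embed $S$ and to give each unit a set of $M'\deq M+3m$ vertices, working in ancestral order. A vertex of $S$ whose parent is in $S$ needs one request. For a unit of twigs at $t$, request $M'$ appropriate neighbours of the image of $t$. For a bridge, request $5M'$ appropriate neighbours of the image of its upper neighbour. By Lemma~\ref{l:deg} one of them has semidegree at least $M'$ within this set. Embed the lower neighbour there, and give the bridge $M'$ of its appropriate neighbours in the set. At most $200C_0f$ vertices are marked, so Lemma~\ref{l:game} applies.

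The sets given to the units are disjoint from each other and from the image of $S$. Any embedding of a unit which maps its terminals into its set is compatible with the embedding of $S$. Split each set into a \emph{region} of size $M$ and a \emph{default set} of size $3m$.

\medskip\emph{Step 3: Freeing the spare sinks.}
Name the two groups so that at least half of the edges between their regions go from the first group to the second. Let $W$ be the union of the regions of the second group, so $|W|=NM$. At least a third of the vertices in regions of the first group have at least $|W|/4$ outneighbours in $W$. Hence at least $N/5$ of these regions each contain at least $M/6$ such vertices.

Consider one such region. Call two of these vertices \emph{partners} if they have at least $|W|/100$ common outneighbours in $W$. Any five of them include two partners, since $5/4-10/100>1$. So the graph of partners has chromatic number at least $M/24$, and thus has a subgraph $Q$ of minimum degree at least $M/24-1\ge3m$. Delete the spare sinks from the corresponding unit, and embed the resulting components in $Q$ in ancestral order. When a component hangs below a deleted sink $z$, embed it among the unused partners of the image of the parent of $z$.

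Do this in each of the $N/5$ or more regions, and let $P$ be the set of deleted sinks. Then
\[
\alpha Nm/2500\le|P|\le Nm=|W|/C_0 .
\]
For $z\in P$, let $\Gamma(z)$ be the set of vertices of $W$ dominated by the images of all neighbours of $z$. By construction $|\Gamma(z)|\ge|W|/100$.

\medskip\emph{Step 4: Switches.}
Apply Lemma~\ref{l:BSG} to the bipartite graph joining each $z\in P$ to $\Gamma(z)$, obtaining $P'$ and $W'$. Some unit $F_0$ of the second group has at least $\rho M\ge26m$ vertices of $W'$ in its region. Let $K$ consist of $26m$ of them, and put $j\deq26m+k-|F_0|$. Since $F_0$ is rich and $\kappa\ll\alpha$, we have $j\le26m\le\rho|P|/8$. Choose $P_0\subseteq P'$ of size $j$.

For each $z\in P$ choose $w(z)\in W$ uniformly and independently. Call $z$ a \emph{switch} for $(v,z_0)\in K\times P_0$ if $v\in\Gamma(z)$ and $w(z)\in\Gamma(z)\cap\Gamma(z_0)$. Each pair has at least $\rho|P|$ switches in expectation. So the probability that some pair has fewer than $\rho|P|/2$ is at most $|P|^2\ee^{-\rho|P|/8}<1/2$. Call $z$ \emph{spoiled} if $w(z)\in K$ or $w(z)=w(z')$ for some $z'\ne z$. The expected number of spoiled sinks is at most $|P|(|K|+|P|)/|W|\le\rho|P|/50$. By Markov's inequality we may fix an outcome with at least $\rho|P|/2$ switches for every pair and at most $\rho|P|/4$ spoiled sinks.

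Let $P_1$ be the set of unspoiled $z\in P\setminus P_0$ with $w(z)\in\Gamma(z)$. Every pair has at least $\rho|P|/4-j\ge j$ switches in $P_1$. Embed each $z\in P_1$ at $w(z)$. Embed each other $z\in P\setminus P_0$ greedily in $\Gamma(z)\setminus K$, which is possible as $|\Gamma(z)|>|P|+|K|$. Embed all remaining units other than $F_0$ in their default sets. Let $A$ consist of $K$ and all vertices now used, and let $\psi$ be the embedding of $B$. Then $|A|=f-|F_0|-j+26m=f-k$.

Now add a set $X$ of $k$ new vertices to $A$. Apply Lemma~\ref{l:cover}, with $\alpha/100$ and $2\beta/\kappa$ in place of $\alpha$ and $\beta$, to embed $F_0$ in $K\cup X$ so that $X$ is covered and the terminals lie in $K$. Exactly $j$ vertices of $K$ remain. Pair them with the sinks in $P_0$, and choose distinct switches in $P_1$ for these pairs. For a pair $(v,z_0)$ with switch $z$, move $z$ to $v$ and embed $z_0$ at $w(z)$. This gives an embedding of $F$ extending $\psi$ in which no neighbour of $S$ is mapped to $X$.
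\end{proof}

\section{Reserving and embedding}\label{s:reserve}

In this section we reserve sets of vertices in which parts of a tree can be embedded later, wherever their neighbours happen to lie. We then deduce an almost-spanning embedding theorem with polynomial bounds.

\subsection{Reserving space for branches}

The next lemma reserves a set which small pendant trees can fill almost completely. The set comes from an optimal strategy in a version of the tournament game of Fisher and Ryan~\cite{FR}. Liu and Gao~\cite[Lemmas~2.2, 3.1 and~3.2]{LG} also round an equilibrium to obtain a reserve which serves every outside parent, and the counts behind Claim~\ref{c:roots}(i) and~(ii) are similar to theirs. They pack copies of a fixed tree with a bounded loss per leaf, whereas we need to pack trees of up to linear order with negligible total loss.

To accommodate absorbers we use the following notion. Given $\delta$ and $n$, a \emph{selector} of size $a$ at a vertex $s$ is a rule which picks a subset of size $a$ from each set $U\subseteq N^+(s)$ with $|U|\ge\delta n$.

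\begin{lemma}\label{l:reserve}
Suppose that $1/n\le\delta\ll\eta$. Let $G$ be a tournament on at most $2n$ vertices and let $y\ge0$. Then there is a set $R\subseteq V(G)$ with $|R|\le y+\eta n$ and the following property. Suppose that we are given
\begin{enumerate}[label=(\roman*)]
\item at most $\delta n$ rooted oriented trees $F_j$, each of order at most $\delta n$, and vertices $s_j\notin R$ which need not be distinct, and
\item selectors at vertices outside $R$ of total size $y_0\le y/100$,
\end{enumerate}
where $y_0+\sum_j|F_j|\le y$. Then $R$ contains a copy of each $F_j$ with its root in $N^+(s_j)$, and a set picked by each selector, such that all these copies and sets are disjoint.
\end{lemma}

\begin{proof}
We may assume that $|G|>y+\eta n$, as otherwise $R=V(G)$ will do. Introduce $\tau$ and $\theta$ with $\delta\ll\tau\ll\theta\ll\eta$, and put
\[
t\deq\lceil100/\eta\rceil,\qquad\eps\deq\eta/100,\qquad y'\deq y+\eta n/2,\qquad u\deq y'/(t+1).
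\]
Then $u\ge\eta^2n/300$ and, since $y'\le2n$,
\begin{equation}\label{e:room}
(t-1)(1-2\eps)u\ge(1-\eta/25)y'>y.
\end{equation}

Let $\Pi$ be the polytope of functions $p\colon V(G)\to[0,1]$ with total weight $y'$, and write $d_p(v)\deq p(N^+(v))+p(v)/2$. For $p,q\in\Pi$ we have $\sum_vq(v)d_p(v)+\sum_vp(v)d_q(v)=(y')^2$. By the minimax theorem there is $p\in\Pi$ such that $\sum_vq(v)d_p(v)\ge(y')^2/2$ for all $q\in\Pi$, and equality holds for $q=p$. Define $D$ by $Dy'=\max\{d_p(v):p(v)>0\}$, so $D\ge1/2$. Every $v$ with $p(v)<1$ has $d_p(v)\ge Dy'$, since otherwise moving some weight to $v$ would give a $q$ violating the inequality.

Choose disjoint sets $Y_0,\dots,Y_t$ by putting each vertex $v$ into $Y_i$ with probability $p(v)/(t+1)$, independently of the other vertices. Their union $Y$ contains every vertex of weight one and no vertex of weight zero. By the Chernoff bounds we may assume that $|Q\cap Y_i|$ is within $\theta u/2$ of $p(Q)/(t+1)$ for every $i$ and every intersection $Q$ of at most three in- or outneighbourhoods, including $Q=V(G)$. So for each $i$ the following hold.
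\begin{enumerate}[label=(\alph*)]
\item $(1-\theta)u\le|Y_i|\le(1+\theta)u$.
\item If $v\notin Y$ then $\deg^+(v,Y_i)\ge(D-\theta)u$ and $\deg^-(v,Y_i)\le(1-D+\theta)u$.
\item If $v\in Y$ then $\deg^+(v,Y_i)\le(D+\theta)u$ and $\deg^-(v,Y_i)\ge(1-D-\theta)u$.
\item For each $Q$ as above, $|Q\cap Y_0|$ and $|Q\cap Y_i|$ differ by at most $\theta u$.
\end{enumerate}

Put $O\deq V(G)\setminus Y$. Call an edge $x\to s$ from $Y$ to $O$ \emph{bad} if $x$ and $s$ have fewer than $\tau n$ common outneighbours in $O$. By Lemma~\ref{l:deg} applied to $N^+(x)\cap O$, each $x$ lies in at most $3\tau n$ bad edges. So the set $Z$ of vertices of $O$ lying in more than $\theta u$ bad edges has size at most $6\tau n^2/\theta u\le\eta n/10$. Sampling from $O$ with probability $\eta/20$, we find $O'\subseteq O$ with $|O'|\le\eta n/5$ such that the ends of every edge from $Y$ to $O$ which is not bad have at least $\eta\tau n/40$ common outneighbours in $O'$. Put $R\deq Y\cup Z\cup O'$, so $|R|\le y+\eta n$.

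\begin{claim}\label{c:roots}
Let $s\notin R$ and $1\le i\le t$, and let $X\subseteq Y_i\cap N^-(s)$ with $|X|\ge\eps u/2$.
\begin{enumerate}[label=(\roman*)]
\item More than $\delta n$ vertices of $N^+(s)\cap Y_0$ have at least $3\delta n$ outneighbours in $X$.
\item More than $\delta n$ vertices of $N^+(s)\cap O'$ have at least $3\delta n$ inneighbours in $X$.
\item If $|X|\ge0.47u$, then more than $\delta n$ vertices of $N^+(s)\cap Y_0$ have at least $3\delta n$ inneighbours and at least $3\delta n$ outneighbours in $X$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Write $N_i\deq N^+(s)\cap Y_i$ and $N_0\deq N^+(s)\cap Y_0$. Summing outdegrees over $X$ and using~(c) gives $\binom{|X|}2+|X||N_i|-e(N_i\to X)\le(D+\theta)u|X|$. Hence by~(b)
\begin{equation}\label{e:king}
e(N_i\to X)\ge\bigl(|X|/2-3\theta u\bigr)|X|.
\end{equation}
By~(d) it follows that $e(N_0\to X)\ge(|X|/2-4\theta u)|X|>8\delta n^2$. This implies~(i), since otherwise there would be at most $\delta n\cdot2n+2n\cdot3\delta n$ such edges. As $s\notin Z$, we also have $e(X\to N^+(s)\cap O')\ge(|X|-\theta u)\eta\tau n/40>8\delta n^2$, which implies~(ii) in the same way.

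For~(iii), note that $|N_i|\le0.54u$ by~(a) and $D\le0.53+\theta$ by~(b). Let $Q$ be the set of vertices of $N_i$ with at least $0.99|X|$ outneighbours in $X$. If $Q$ is nonempty, then one of its vertices has at least $0.99|X|+(|Q|-1)/2$ outneighbours in $Y_i$. So $|Q|\le0.14u$ by~(c). Let $Q'$ be the set of vertices of $N_i$ with at least $0.01|X|$ inneighbours and at least $0.01|X|$ outneighbours in $X$. Then $e(N_i\to X)\le(|Q|+|Q'|+0.01|N_i|)|X|$, and so~\eqref{e:king} gives $|Q'|\ge0.08u$.

There are therefore at least $8\cdot10^{-6}u|X|^2$ paths $x\to r\to x'$ with $x,x'\in X$ and $r\in N_i$. By~(d) there are at least $10^{-6}u|X|^2$ such paths with $r\in N_0$. If~(iii) failed there would be at most $\delta n|X|^2+6\delta n^2|X|$, which is fewer.
\end{claimproof}

We fill $Y_1,\dots,Y_{t-1}$ in successive rounds. At the start of round $i$, at most $0.47u$ vertices of $Y_i$ will have been used, and none of $Y_{i+1},\dots,Y_t$.

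In round $i$ we first apply selectors, each to the unused outneighbours of its vertex in $Y_i$, until none remains or they have picked at least $u/50$ vertices in this round. This is possible since $(D-\theta-0.49)u\ge\delta n$. By~\eqref{e:room} every selector is applied in some round.

We then embed trees for as long as some remain and the set $X'$ of unused vertices of $Y_i$ has size at least $\eps u$. Let $F_j$ be the next tree. If $s_j$ has at least $3\delta n$ outneighbours in $X'$, embed $F_j$ among them. Otherwise put $X\deq X'\cap N^-(s_j)$, so $|X|>|X'|-3\delta n$. Let $r$ be the root of $F_j$, and let $F^+$ and $F^-$ be the unions of the components of $F_j-r$ containing an outneighbour and an inneighbour of $r$ respectively. Only roots are ever embedded in $Y_0\cup O'$, so Claim~\ref{c:roots} always provides an unused vertex. If $|X|\ge0.47u$, embed $r$ using~(iii), and embed $F^+$ and $F^-$ among its outneighbours and inneighbours in $X$. If $|X|<0.47u$, we make a \emph{split step}.
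\begin{itemize}
\item If $|F^+|\ge|F^-|$, embed $r$ using~(i), embed $F^+$ among its outneighbours in $X$, and embed $F^-$ among its inneighbours in $Y_{i+1}$.
\item Otherwise embed $r$ using~(ii), embed $F^-$ among its inneighbours in $X$, and embed $F^+$ among its outneighbours in $Y_{i+1}$.
\end{itemize}

We check that there is room in $Y_{i+1}$. Put $D'\deq\min\{0.47,1-D\}$. Just before the first split step of the round we have $|X'|\le(D'+\theta)u+3\delta n$ by~(b), and after every step we have $|X'|\ge\eps u-\delta n$. So the split steps of the round, including the current one, put at most $(D'-\eps/2)u$ vertices into $Y_i$, and need no more than this in $Y_{i+1}$. By~(b) and~(c), and since $D\ge1-D$, the image of $r$ has at least $(1-D-\theta)u$ neighbours of the required kind in $Y_{i+1}$. At least $3\delta n$ of them are unused, so the step can be made. The same bound gives the condition needed at the start of the next round.

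If a tree remained after round $t-1$, then more than $(1-2\eps)u$ vertices would have been used in each of $Y_1,\dots,Y_{t-1}$. This contradicts~\eqref{e:room}.
\end{proof}

\subsection{Reserving space for links}

Given $\nu$, put $\ell\deq\lceil6/\nu^2\rceil$. A \emph{link} is an oriented tree with a distinguished path on $\ell$ vertices, and the \emph{ends} of the link are the ends of this path.

\begin{lemma}\label{l:link}
Suppose that $1/n\le\mu\ll\nu$. Let $G$ be a well-connected tournament on at most $2n$ vertices, and let $J_1,\dots,J_q$ be links of order at most $\mu n$, where $q\le\nu^{-2}$. Then there is a set $R$ of at most $20\nu n$ vertices with the following property. If for each end of each link we prescribe the in- or outneighbourhood of a vertex outside $R$, then $R$ contains disjoint copies of the links with their ends in the prescribed sets.
\end{lemma}

\begin{proof}
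Let $V'$ be the set of vertices of semidegree at least $4\nu n$. By Lemma~\ref{l:deg} it omits at most $17\nu n$ vertices.

\begin{claim}\label{c:onelink}
Let $E$ be a set of at most $\nu^2n/10$ vertices and let $w,w'\in V'\setminus E$ be distinct. Then $G-E$ contains a copy of any given $J_i$ with first end $w$ and second end $w'$.
\end{claim}

\begin{claimproof}
Let $E'$ consist of $E$, $w$, $w'$ and all vertices of semidegree below $\nu^2n/9$, so $|E'|\le0.6\nu^2n$. It suffices to embed the distinguished path $p_1\dots p_\ell$ with its inner vertices outside $E'$. Indeed, each of its vertices then has semidegree at least $3\mu n$ in $G-E$, so the trees hanging from it can be added one at a time.

Choose disjoint sets $P$ and $Q$ outside $E'$, each of size at least $1.5\nu n$, in the neighbourhoods of $w$ and $w'$ required for $p_2$ and $p_{\ell-1}$ respectively. Let $P'$ and $Q'$ be the sets of vertices with semidegree at least $4\ell$ within $P$ and within $Q$. By Lemma~\ref{l:deg} both have size at least $\nu n$.

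Suppose first that $p_2\dots p_{\ell-1}$ is not a directed path. Take any $a\in P'$ and $b\in Q'$. Some edge $p_jp_{j+1}$ of this path has the same direction as $ab$, and we map $p_j$ to $a$ and $p_{j+1}$ to $b$. Embed $p_2\dots p_{j-1}$ in the appropriate neighbourhood of $a$ in $P$, and $p_{j+2}\dots p_{\ell-1}$ in that of $b$ in $Q$.

Now suppose that the path is directed, say from $p_2$ to $p_{\ell-1}$. Let $L_j$ be the set of vertices at directed distance $j$ from $P'$ in $G-E'$. One of $L_1,\dots,L_{\ell-3}$, say $L_j$, has size at most $2n/(\ell-3)\le0.4\nu^2n$. If none of these sets met $Q'$, then $Z=L_j\cup E'$ and $W=L_0\cup\dots\cup L_{j-1}$ would define a cut of $G$. So $G-E'$ has a directed path on at most $\ell-2$ vertices from some $a\in P'$ to $Q'$. Extend it backwards within $N^-(a)\cap P$ until it has exactly $\ell-2$ vertices.
\end{claimproof}

We reserve vertices for $J_1,\dots,J_q$ in turn. Let $E$ be the set reserved before $J_i$, and put $h\deq\lceil6/\nu\rceil$. In any tournament, repeatedly choosing a vertex of largest outdegree among those not yet chosen or dominated gives at most $h$ vertices which dominate all other vertices apart from a $2^{-h}$ proportion of the tournament. Using this and its reverse twice each, we find disjoint sets $D_i,D_i'\subseteq V'\setminus E$ of size at most $2h$ such that every other vertex of $V'\setminus E$, with at most $8n2^{-h}\le\nu^3n$ exceptions, has an inneighbour and an outneighbour in both sets. Reserve $D_i\cup D_i'$. For each $(w,w')\in D_i\times D_i'$, also reserve a copy of $J_i$ given by Claim~\ref{c:onelink}; these copies may overlap one another. The claim always applies, as at most $8qh^2\mu n\le\nu^2n/10$ vertices are ever reserved.

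Let $R$ consist of the reserved vertices, the exceptions and the vertices outside $V'$. Then $|R|\le20\nu n$. For any prescribed sets and each $i$, one of the reserved copies of $J_i$ has suitable ends, and copies of different links are disjoint.
\end{proof}

\subsection{Almost-spanning forests}

The next lemma is a version of the theorem of Benford and Montgomery~\cite[Theorem~1.2]{BMmany} in which the constants are polynomially related.

\begin{lemma}\label{l:almost}
Suppose that $1/n\le\xi\ll\eta$. If $T$ is an oriented forest with $|T|\le n$ and $\Delta(T)\le\xi n$, then every tournament $G$ on at least $|T|+\eta n$ vertices contains $T$.
\end{lemma}

\begin{proof}
Introduce constants with $\xi\ll\mu\ll\nu\ll\gamma\ll\delta\ll\eta$. We may assume that $|G|\le2n$ and, by adding edges, that $T$ is a tree with $\Delta(T)\le3\xi n$. Root $T$ and define its trunk $H$ as in Section~\ref{s:split}.

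At most $\ell/\mu$ vertices $h$ of $H$ have $|T_h|>\mu n/\ell$, and they carry at most $3\xi n\ell/\mu\le\delta n$ branches. Apply Lemma~\ref{l:reserve}, with $\eta/4$ in place of $\eta$, to reserve a set for the out-branches among these. Apply its reverse in the rest of $G$ to reserve a set for the in-branches. After deleting these branches and both sets, it remains to embed $T$ in $G$ under the assumptions that $|G|\ge|T|+\eta n/2$ and that $|T_h|\le\mu n/\ell$ for all $h\in V(H)$. We keep the same $H$.

\begin{claim}\label{c:wc}
Each induced subforest $F$ of $T$ lies in every well-connected subtournament of $G$ on at least $|F|+23\nu n$ vertices.
\end{claim}

\begin{claimproof}
Cut each segment, starting from the top, into \emph{blocks} of $\ell+2$ vertices and a shorter remainder. Select the first and last block of each segment. Going down the segment, also select a block whenever the blocks $P$ since the last selected one, including the current one, have $\sum|T_P|>\nu n/4$. At most $4/\delta+4/\nu\le\nu^{-2}$ blocks are selected. The $\ell$ inner vertices of a selected block form a link together with their branches. These links are disjoint and pairwise non-adjacent, and each has order at most $\mu n$. After deleting them, each component of $T$ either lies between consecutive links of one segment or contains at most $2\ell$ vertices of each segment. In both cases it has order at most $\nu n/2$. The links also have total order at most $\nu n/2$.

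For each link $J$ whose block lies in $F$, the component of $J\cap F$ containing the distinguished path is again a link. Reserve a set for these smaller links by Lemma~\ref{l:link}, and delete them from $F$. Each remaining component meets at most one of the components considered above, and so has order at most $\nu n$. Embed the remaining components outside the reserved set, and then add the links.
\end{claimproof}

Take a topological ordering of $T$ which lists first the in-branches, then $H$, and then the out-branches. Cut it into at most $3/\delta$ intervals, called \emph{stretches}, by cutting before and after $H$ and on both sides of each vertex of degree at least three in $H$. Each stretch induces either a union of paths or a forest with components of order at most $\mu n$. So by Theorem~\ref{t:basic} any subforest $F$ of a stretch lies in every tournament on at least $|F|+23\nu n$ vertices.

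Apply Lemma~\ref{l:decomp} to $G$. Each part of size at least $\gamma n$ forms a \emph{large group}. Merge each maximal run of the other parts into \emph{small groups} of consecutive parts, each of size below $2\gamma n$ and all but the last of size at least $\gamma n$. There are at most $5/\gamma$ groups. Going through them in order, give each group $V$ the next $\max\{0,|V|-\lceil23\nu n\rceil\}$ vertices of $T$, except that a small group stops early if it reaches the end of a stretch. Since
\[
2\nu n+\frac5\gamma\cdot24\nu n+\frac3\delta\cdot2\gamma n<\frac{\eta n}2,
\]
every vertex of $T$ is given to some group. Each group contains the forest given to it, by Claim~\ref{c:wc} or the previous paragraph. All edges between different groups point forwards, both in $T$ and in $G$, so these embeddings combine to give a copy of $T$.
\end{proof}

\section{Spanning trees with many threads}\label{s:spanning}

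Throughout this section we suppose that
\begin{equation}\label{e:hier}
1/n\le\xi\ll\omega\ll\delta\ll\alpha.
\end{equation}
We fix a tournament $G$ on $n$ vertices, a rooted oriented tree $T$ on $n$ vertices with $\Delta(T)\le\xi n$, and an independent set of at least $\alpha n$ threads of $T$. Only these threads are counted below. Let $H$ be the trunk of $T$, defined with $\delta$. A thread \emph{belongs} to $h\in V(H)$ if its top lies in $T_h$. We call $h$ \emph{big} if $|T_h|>\omega n$, and \emph{small} otherwise.

\subsection{Threads in large families of branches}

\begin{lemma}\label{l:big}
If at least $\alpha n/2$ threads belong to big vertices, then $G$ contains $T$.
\end{lemma}

\begin{proof}
Introduce $\eta$ and $\beta$ with $\delta\ll\eta\ll\beta\ll\alpha$. There are at most $1/\omega$ big vertices, so at most $\xi n/\omega$ edges meet them. By symmetry we may thus assume that at least $\alpha n/5$ threads lie in out-branches at big vertices. Let $T'$ be obtained from $T$ by deleting all these out-branches.

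Group the out-branches at each big vertex into \emph{bundles} of order at most $\delta n$, all but at most one of order more than $\delta n/2$. There are at most $2/\omega$ bundles. A bundle at $h$ forms a tree $F$ together with $h$, and we call the bundle \emph{good} if it contains at least $\alpha(|F|+\omega n)/40$ threads. The other bundles contain at most $\alpha n/10$ threads in total, so the good bundles have total order at least $\alpha n/10$. Choose some good bundles of total order between $\alpha n/2000$ and $\alpha n/1000$.

Put $\delta'\deq2\delta/\beta$. Consider a chosen bundle $F-h$, and put $k_F\deq\lceil\beta|F|\rceil$. We have $\lambda(F)\ge\alpha|F|/40$ and $\Delta(F)\le\xi n\le\beta|F|$. So by Lemma~\ref{l:absorber} every set $U$ of at least $\delta'n$ vertices contains a $k_F$-absorber $(A,\psi)$ for $(F,\{h\})$. Let $A'\deq A-\psi(h)$. Then $A'$ together with any $k_F$ other vertices of $G$ spans a copy of the bundle in which the neighbours of $h$ lie in $A'$. (If $\psi(h)$ is among these $k_F$ vertices, apply the definition of an absorber with a duplicate of it.) Wherever $h$ is embedded, the rule $U\mapsto A'$ is therefore a selector at its image, of size $|F|-1-k_F$.

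Let $k$ be the sum of $k_F$ over the chosen bundles, so $2\eta n\le\alpha\beta n/2000\le k\le\alpha n/1000$. Put $y\deq n-|T'|-k\ge\alpha n/10$, and let $R$ be given by Lemma~\ref{l:reserve} with $\delta'$ in place of $\delta$. Then $|G-R|\ge|T'|+\eta n$, so we can embed $T'$ in $G-R$ by Lemma~\ref{l:almost}.

The selectors have total size at most $y/100$, and at most $\xi n/\omega\le\delta'n$ branches were deleted. So within $R$ we can attach all deleted branches outside the chosen bundles, and find a set $A'$ for each chosen bundle, all disjointly. Exactly $k$ vertices of $G$ are left. Give $k_F$ of them to each chosen bundle to complete the embedding.
\end{proof}

\subsection{Threads along long paths}

\begin{lemma}\label{l:small}
If at least $\alpha n/2$ threads belong to small vertices, then $G$ contains $T$.
\end{lemma}

The idea is to find a subtree with many threads which can slide past many sinks in a topological ordering of $T$. We then place it either in one large well-connected part of $G$, or in a union of small parts which is otherwise filled with these sinks.

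\begin{proof}
Introduce $\nu$ and $\gamma$ with $\omega\ll\nu\ll\gamma\ll\delta$.

\medskip\emph{Step 1: Choosing the subtree.}
Let the \emph{weight} of a small vertex be the number of threads belonging to it, and give big vertices weight zero. Inner vertices of segments have weight at most $\omega n$, and ends of segments have weight at most $(\omega+\xi)n$. Cut the interior of each segment into subpaths of weight between $3\gamma n$ and $4\gamma n$ and a remainder of weight below $3\gamma n$. The ends and remainders have total weight at most $\alpha n/10$, so we obtain at least $\alpha/10\gamma$ subpaths $P$. The trees $T_P$ are disjoint, so at least $\alpha/20\gamma$ of them have order at most $20\gamma n/\alpha$. We keep only these. Each $T_P$ contains all but at most one of the threads belonging to vertices of $P$, and hence at least $2\gamma n$ sinks of $T$.

By contracting these trees we find a topological ordering of $T$ in which each is an interval. From now on let $T_P$ be the last of them. Let $I$ be the set of sinks of $T$ preceding $T_P$, let $T^-$ be the set of other vertices preceding it, and let $T^+$ be the set of vertices following it. Put $a\deq|T^-|$ and $b\deq\alpha n/100$, so $|I|\ge5b$. No edge joins $I$ to $I\cup V(T_P)$, and for every partition $I=I_1\cup I_2$ the ordering
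\begin{equation}\label{e:order}
T^-,\ I_1,\ T_P,\ I_2,\ T^+
\end{equation}
is topological.

The shortest initial subpath of $P$ of weight at least $\gamma n/2$ has at least $\gamma/2\omega$ vertices. It thus contains at least $\gamma/4\omega\ell$ disjoint paths on $\ell$ vertices which avoid the ends of $P$. One of them, together with its branches, is a link $J$ of order at most $\mu n$, where $\mu\deq4\omega\ell/\gamma\ll\nu$. Find a link $J'$ near the other end of $P$ in the same way. Let $P'$ be the subpath between the two links, which has weight at least $\gamma n+1$.

Each $F\in\{T_P,T_{P'}\}$ satisfies $\lambda(F)\ge\gamma n\ge\alpha|F|/20$, as well as $\Delta(F)\le\delta|F|$ and $|F|/\delta\le b/2$. Let $B$ consist of the ends of the corresponding path. By Lemma~\ref{l:absorber}, every set of at least $b/2$ vertices of $G$ contains a $k$-absorber for $(F,B)$ with $k\ge\delta\gamma n\ge26\nu n$.

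\medskip\emph{Step 2: Choosing its position.}
Apply Lemma~\ref{l:decomp} to $G$, and number the vertices of $V_1,\dots,V_r$ consecutively. Consider the parts which contain a position in $[a+2b,a+3b]$. If one of them has size at least $b$, let $V$ be that part and say that we are in Case~1. Otherwise let $V$ be their union and say that we are in Case~2. Let $V^-$ and $V^+$ be the unions of the parts before and after $V$. In both cases $V$ occupies at least $b-1$ consecutive positions in $[a+b,a+4b]$. So we can choose $I_1$ such that the positions of $T_P$ in~\eqref{e:order} are among those of $V$.

Give the first $\max\{0,|V^-|-\lceil\nu n\rceil\}$ vertices of~\eqref{e:order} to $V^-$, and the last $\max\{0,|V^+|-\lceil\nu n\rceil\}$ to $V^+$. Embed both forests by Lemma~\ref{l:almost}. The other vertices induce a forest $T^0\supseteq T_P$ with $|T^0|\le|V|+5\nu n$. Any edge between two of these three forests is embedded correctly, provided that its end in $T^0$, if it has one, is embedded in $V$.

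\medskip\emph{Step 3: Completing the embedding.}
In Case~1, put $F\deq T_{P'}$. Reserve a set $R\subseteq V$ for $J$ and $J'$ by Lemma~\ref{l:link}, and find a $k$-absorber $(A,\psi)$ for $(F,B)$ in $V\setminus R$. Since
\[
|V\setminus(R\cup A)|\ge|V|-20\nu n-|F|+k\ge|T^0|-|F|+\nu n,
\]
Lemma~\ref{l:almost} lets us embed $T^0-F-J-J'$ in $V\setminus(R\cup A)$. Embed $B$ by $\psi$. The four neighbours of $J$ and $J'$ now lie in $V\setminus R$, so we can add these links in $R$.

In Case~2, put $F\deq T_P$. All positions of $V$ lie in $[a+b,a+4b]$, so $T^0-F$ consists of isolated vertices from $I$. Find a $k$-absorber $(A,\psi)$ for $(F,B)$ in $V$, embed $B$ by $\psi$, and embed $T^0-F$ arbitrarily in $V\setminus A$. There is room since $k\ge5\nu n$.

In both cases we have embedded $T-F$ outside $A$, and every edge between $F$ and $T-F$ meets $B$ and is embedded correctly. Exactly $k$ vertices outside $A$ are unused. Adding them to $A$ extends $\psi$ to a copy of $F$, which completes a copy of $T$.
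\end{proof}

\section{Proofs of main theorems}\label{s:proofs}

\subsection{The sufficient condition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose an absolute constant $C$ such that for every $\alpha\in(0,1/2]$ there are $\omega$ and $\delta$ with $\alpha^C\ll\omega\ll\delta\ll\alpha$ as in~\eqref{e:hier}, and put $c\deq1/C$. Given $T$, let $\alpha\deq\lambda(T)/n\le1/2$ and $\xi\deq\alpha^C$. The hypothesis says that $1\le\Delta(T)\le\xi n$. So for any tournament $G$ on $n$ vertices we are in the setting of Section~\ref{s:spanning}. Every thread belongs to a big or a small vertex, so $G$ contains $T$ by Lemma~\ref{l:big} or Lemma~\ref{l:small}.
\end{proof}

\subsection{Counting avoidable trees}

\begin{lemma}\label{l:arb}
Let $T$ be an oriented tree with at least two vertices, and let $a$ be the least number of disjoint arborescences in $T$ which cover $V(T)$. Then $\lambda(T)/2<a\le2\lambda(T)$.
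\end{lemma}

\begin{proof}
A thread either uses one of the $a-1$ edges between the arborescences or has a root as an end. Hence $\lambda(T)\le2a-1$.

For the upper bound, add to $T$ a vertex dominating all sources and a vertex dominated by all sinks. Edge-disjoint directed paths between these two vertices correspond to independent threads. So by Menger's theorem there is a partition $V(T)=X\cup Y$ for which the number of sources in $Y$, the number of sinks in $X$ and $e(X\to Y)$ sum to $\lambda(T)$. Let $S$ consist of the sinks of $T[X]$ and the sources of $T[Y]$. Each of these is one of the vertices just counted or an end of an edge from $X$ to $Y$, so $|S|\le2\lambda(T)$. Choose an outgoing edge in $T[X]$ at each vertex of $X\setminus S$, and an incoming edge in $T[Y]$ at each vertex of $Y\setminus S$. The chosen edges form $|S|$ arborescences which cover $V(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
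Let $c_0$ be the constant of Theorem~\ref{t:main}, and put $x\deq(\Delta/n)^{c_0}<1$. By Theorem~\ref{t:main} and Lemma~\ref{l:arb}, an avoidable orientation splits into at most $2xn$ arborescences. It is determined by the edges between them, with their directions, and by the roots, each labelled with the direction of its arborescence. This is a choice of at most $4xn$ objects from a set of size at most $4n$. Since $1+\log(1/x)\le2/\sqrt x$, the number of choices is at most $(\ee/x)^{4xn}\le\exp(8n\sqrt x)$. So we may take $c=c_0/2$.
\end{proof}

For the lower bound on $p_n$ we use a variant of the construction of Allen and Cooley (see~\cite{KMOapprox,MN}).

\begin{lemma}\label{l:avoid}
Let $T$ be an oriented tree on at least $2d-1$ vertices with a vertex $r$ of indegree $d\ge2$. If at most $2d-2$ vertices cannot be reached from $r$ by a directed path, then $T$ is avoidable.
\end{lemma}

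\begin{proof}
Let $G$ be a tournament of order $|T|$ in which a regular subtournament $U$ on $2d-1$ vertices dominates all other vertices. In an embedding of $T$, the set of vertices mapped to $U$ is closed under taking inneighbours and contains a vertex reachable from $r$. So it contains $r$. But every vertex of $U$ has indegree $d-1$ in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prob}]
A uniformly random labelled oriented tree is a uniformly random orientation of a uniformly random labelled tree. By the Pr\"ufer correspondence, each degree in the latter is one more than a binomial variable with parameters $n-2$ and $1/n$. Put $D\deq\lceil n/\log n\rceil$. The maximum degree exceeds $D$ with probability at most $n/D!=\ee^{-(1-o(1))n}\le2^{-n}$. So, if $c_1$ is the constant of Theorem~\ref{t:count}, then
\[
p_n\le2^{-n}+2^{1-n}\exp\bigl(8n(D/n)^{c_1}\bigr).
\]
This gives the upper bound for any $c<c_1$.

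For the lower bound put $d\deq\lfloor\sqrt n/\ee^2\rfloor$ and $m\deq n-2d+2$. Split the labels into sets of sizes $m$, $d$ and $d-2$. On the first set take one of the $m^{m-1}$ arborescences directed away from a root $r$. Join each vertex of the second set by an edge directed to $r$, and each vertex of the third set by an edge directed to some other vertex of the arborescence. The resulting tree is avoidable by Lemma~\ref{l:avoid}. It determines all the choices made, since its sources are precisely the $2d-2$ added leaves. So for large $n$ the number of avoidable trees is at least
\[
\frac{n!}{m!\,d!\,(d-2)!}\,m^{m-1}(m-1)^{d-2}\ge\frac{(n-2d)^{n+d-3}}{d^{2d}}\ge n^{n-3}\Bigl(\frac{n}{\ee^3d^2}\Bigr)^d\ge n^{n-3}\ee^d.
\]
There are $2^{n-1}n^{n-2}$ labelled oriented trees, so $p_n\ge2^{-n}\ee^d/n\ge2^{-n+\sqrt n/10}$.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

We first give the example promised after Corollary~\ref{c:nice}. Let $s\ge1$ and $n\ge9s+3$. Take a directed path on $n-8s-2$ vertices starting at $r$, and add $3s+2$ leaves dominating $r$. At each of $s$ other vertices $p$ of the path, add five vertices and the edges
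\[
a\to p,\qquad a\to a',\qquad p\to b,\qquad b^-\to b,\qquad b\to b^+.
\]
The resulting tree has $n$ vertices and maximum degree $3s+3$, and it is $(s/n)$-nice. It is avoidable by Lemma~\ref{l:avoid} with $d=3s+2$.

This example also shows that any condition of the type in Theorem~\ref{t:main} must require $\lambda(T)$ to be at least a constant multiple of $\Delta(T)$. We believe that nothing more is needed.

\begin{conjecture}\label{conj}
There exists $C$ such that every oriented tree $T$ with $\lambda(T)\ge C\Delta(T)$ is unavoidable.
\end{conjecture}

We have not been able to prove this. Our almost-spanning embeddings leave a polynomial number of vertices uncovered, and our absorbers need many of the threads to be short. Conjecture~\ref{conj} would imply that a tree of bounded degree has only polynomially many avoidable orientations.

In neither Theorem~\ref{t:main} nor Conjecture~\ref{conj} can $\lambda(T)$ be replaced by the smaller of the numbers of sources and sinks. Indeed, Gutin and Hao~\cite{GH} constructed avoidable trees of maximum degree $O(n/\log n)$ in which half of the vertices are sources and half are sinks.

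Finally, Theorem~\ref{t:prob} determines the leading term of $\log p_n$ but leaves a gap in the second term.

\begin{question}
Is it true that $p_n=2^{-n+n^{1/2+o(1)}}$?
\end{question}

\end{document}
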